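# A Universal No-Ghost Theorem for the Topological N=2 Algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** The no-ghost theorems of Gato-Rivera and Rosado reduce certain descendants of a chiral primary to states of the "matter + scalar" theory. We extend this reduction to all smooth modules of the twisted $N=2$ algebra with diagonalizable $U(1)$ charge, at every central charge. Each module has a canonical filtration whose layers embed into spaces "matter + scalar + ghosts", and the reduction is an equivalence of categories on each layer. The only states missed are those obeying the exclusion principle of the unitary minimal models. We deduce a classification of irreducible modules, with no highest weight assumption, and a converse to the no-ghost theorems for null vectors. Level 2 is worked out as an example.

## 1 Introduction

The twisted $N=2$ algebra acts on any system made of Virasoro matter, a suitable scalar and $bc$ ghosts, either à la DDK or à la KM [1], [2]. Gato-Rivera and Rosado [3] proved that the ghosts cancel in the DDK realization of an uncharged $\mathcal G_{n\ge0}$-invariant descendant of a chiral primary. They also proved that null vectors of this type reduce to "matter + scalar" null vectors, and they gave the KM versions. These theorems do not say whether the reduced vector is nonzero, which vectors arise, or what happens in other modules.

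The topological null vectors have since been constructed and classified [4], [5], and Semikhatov has described how extremal states and Verma modules arise in the bosonic string [6]. Under the correspondence between $N=2$ and $\widehat{sl}(2)$ modules [7], the DDK realization becomes inverse Hamiltonian reduction [8]. Adamović used it to realize relaxed, Whittaker and logarithmic modules [9], and irreducibility and completeness results are known for relaxed highest weight modules [9], [10]. Recently Fasquel, Fursman and Ridout [11] computed the Hamiltonian reduction of any module that is already of tensor product form. They point out that it is unknown to what extent that reduction is exact. At the level of derived categories, a related result is Raskin's affine Skryabin theorem [12]. Irreducible smooth modules have been studied by induction methods for the Virasoro algebra [13] and several of its extensions [14].

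Here we start from an arbitrary $N=2$ module, in which no matter, scalar or $c$ ghost is given, and construct them. Theorem 1 provides an exact reduction and a universal DDK realization. Theorem 2 finds the states that it misses. Theorem 3 places every other irreducible module in a unique string space, and Theorem 4 returns to the descendants of [3].

To our knowledge these results are new, except for the highest weight case of Theorem 3(b), which is the $N=2$ counterpart of results in [6], [9], [10]. Our main tool is a direct limit along the modes of $\mathcal G$. It is a fermionic analogue of localization at a root vector [15]. A different limit of products of these modes was used in [16] to build the unitary modules.

## 2 Topological Modules

The nonzero brackets of the topological algebra are

$$
\begin{aligned}
[\mathcal L_m,\mathcal L_n]&=(m-n)\mathcal L_{m+n}, & [\mathcal H_m,\mathcal H_n]&=\tfrac{\mathsf c}{3}m\,\delta_{m+n,0},\\
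[\mathcal L_m,\mathcal G_n]&=(m-n)\mathcal G_{m+n}, & [\mathcal H_m,\mathcal G_n]&=\mathcal G_{m+n},\\
[\mathcal L_m,\mathcal Q_n]&=-n\mathcal Q_{m+n}, & [\mathcal H_m,\mathcal Q_n]&=-\mathcal Q_{m+n},\\
[\mathcal L_m,\mathcal H_n]&=-n\mathcal H_{m+n}+\tfrac{\mathsf c}{6}(m^2+m)\delta_{m+n,0},\\
\{\mathcal G_m,\mathcal Q_n\}&=2\mathcal L_{m+n}-2n\mathcal H_{m+n}+\tfrac{\mathsf c}{3}(m^2+m)\delta_{m+n,0},
\end{aligned}\tag{2.1}
$$

with $\mathsf c\in\mathbb C$ arbitrary. All modules are *smooth*: each vector is annihilated by all generators of large enough mode number.

We also take $\mathcal H_0$ to be diagonalizable. After splitting into direct summands, its eigenvalues lie in one class modulo $\mathbb Z$, and $h$ will range over that class. Given $h$, we write $V^n$ for the eigenspace $\mathcal H_0=h+n$ and call $n$ the charge. Nothing is assumed about $\mathcal L_0$ or about multiplicities.

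### 2.1 A Canonical Filtration

The *excess* of a word $g=\mathcal G_{m_r}\cdots\mathcal G_{m_1}$ acting on $V^n$ is

$$
T_n(g)=\sum_{i=1}^r(m_i+n+i).\tag{2.2}
$$

A vector $v\in V^n$ is *$h$-bounded* if, for some $K\geq0$, all words of excess greater than $K$ annihilate it. Let $V_{\le h}$ be the span of these vectors, and let $\mathcal C_h$ be the category of modules with $V=V_{\le h}$.

**Lemma 1.-** *The $V_{\le h}$ are submodules, $V_{\le h-1}\subset V_{\le h}$, and their union is $V$.*

**Proof.-** Replacing $h$ by $h-1$ adds $r$ to the excess, which gives the inclusion. Suppose that $\mathcal G_mv=0$ for all $m\ge-n$. A word that does not annihilate $v$ then has distinct modes $m_i\le -n-1$, so its excess is at most $0$. By smoothness, every $\mathcal H_0$ eigenvector satisfies this hypothesis for large $h$.

It remains to apply the generators to a vector $v\in V^n$ with bound $K$. The vector $\mathcal G_kv$ is bounded because $T_n(g\mathcal G_k)=T_{n+1}(g)+k+n+1$. The vectors $\mathcal L_kv$ and $\mathcal H_kv$ are bounded because $[\mathcal L_k,g]$ and $[\mathcal H_k,g]$ are combinations of words of excess $T_n(g)+k$.

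For $\mathcal Q_kv$, put $T=T_{n-1}(g)$ and write

$$
g\mathcal Q_k=\pm\mathcal Q_kg+\sum_a\pm\, g_a'X_ag_a'',\qquad X_a=\{\mathcal G_{m_a},\mathcal Q_k\}.
$$

Here $T_n(g)=T+r$ and $T_n(g'_ag''_a)=T-n-m_a$. Moving $X_a$ to either end produces extra words of excess $T-n+k$. Choose $N\ge1$ with $\mathcal L_pv=\mathcal H_pv=0$ for $p\ge N$. If $k+m_a\ge N$, move $X_a$ to the right, where it annihilates $v$. Otherwise move it to the left, and note that $T_n(g'_ag''_a)>T-n+k-N$. Every term therefore vanishes on $v$ when $T>K+|n|+|k|+N$. ∎

### 2.2 DDK and KM Realizations of Topological Modules

We write the "matter + scalar" algebra as

$$
\begin{aligned}
[L_m,L_n]&=(m-n)L_{m+n}+\tfrac{26}{12}(m^3-m)\delta_{m+n,0},\\
[L_m,J_n]&=-nJ_{m+n}+\tfrac{\mathsf c-9}{6}(m^2+m)\delta_{m+n,0},\\
[J_m,J_n]&=\tfrac{\mathsf c-3}{3}\,m\,\delta_{m+n,0},
\end{aligned}\tag{2.3}
$$

where $J=-\sqrt{(3-\mathsf c)/3}\;I$ in the notation of [3]. Let $\mathcal B_h$ be the category of its smooth modules with $J_0=h+1$.

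The ghosts obey $\{b_m,c_n\}=\delta_{m+n,0}$ and act on the Fock space $\Lambda$. Put $l_m=\sum_n(m+n):\!b_{m-n}c_n\!:$ and $j_m=\sum_n:\!b_{m-n}c_n\!:$, normal ordered with respect to the $SL(2)$ vacuum $|0\rangle_{gh}$. For $W\in\mathcal B_h$, the DDK realization [1], [2] on the *string space* $W\otimes\Lambda$ is

$$
\begin{gathered}
\mathcal L_m=L_m+l_m,\qquad \mathcal H_m=J_m+j_m,\qquad \mathcal G_m=b_m,\\
\mathcal Q_m=2\sum_pc_p(L_{m-p}-mJ_{m-p})+\sum_{p,r}(p-r):\!b_{m-p-r}c_pc_r\!:+\,\tfrac{\mathsf c}{3}(m^2-m)c_m .
\end{gathered}\tag{2.4}
$$

In this normalization the relations (2.1) are polynomial identities in $\mathsf c$, so they also hold at $\mathsf c=3$.

The KM realization is the composition of (2.4) with the mirror automorphism (see [5])

$$
\mathcal G_m\leftrightarrow\mathcal Q_m,\qquad \mathcal H_m\to-\mathcal H_m-\tfrac{\mathsf c}{3}\delta_{m,0},\qquad \mathcal L_m\to\mathcal L_m-m\mathcal H_m .\tag{2.5}
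$$

Its Virasoro generators are $L_m-mJ_m-\delta_{m,0}$, its current is $-J_m-\frac{\mathsf c-3}{3}\delta_{m,0}$, and its ghost vacuum is $c_1|0\rangle_{gh}$. Every result below thus has a KM version, and we state only the DDK one.

The space $\Lambda$ has a basis $|S\rangle$, where $S=\{m: b_m|S\rangle=0\}$ runs over the subsets of $\mathbb Z$ that are bounded below and contain all large integers. The sets $S=[-n,\infty)$ give the vacua $\omega_n$. We normalize them by $\omega_0=c_1|0\rangle_{gh}$ and $\omega_{n+1}=b_{-n-1}\omega_n$. They are annihilated by $l_{m>0}$ and $j_{m>0}$, and

$$
j_0\omega_n=(n-1)\omega_n,\qquad l_0\omega_n=\left(\tfrac{n(n+1)}2-1\right)\omega_n .
$$

Let $\Lambda^n$ be the $j_0$ eigenspace containing $\omega_n$, so that $(W\otimes\Lambda)^n=W\otimes\Lambda^n$. For $|S\rangle\in\Lambda^n$, let $\lambda(S)\ge0$ be its level above $\omega_n$. Each level contains finitely many $S$. The vectors $w\otimes\omega_n$ are $h$-bounded and generate $W\otimes\Lambda$, so this module lies in $\mathcal C_h$.

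The reduction of a module $V$ is the direct limit

$$
\mathsf RV=\varinjlim\Big(\cdots\longrightarrow V^0\xrightarrow{\ \mathcal G_{-1}\ }V^1\xrightarrow{\ \mathcal G_{-2}\ }V^2\xrightarrow{\ \mathcal G_{-3}\ }\cdots\Big).\tag{2.6}
$$

We write $[v]$ for the class of $v$, and $\mathsf R_h$ when $h$ has to be shown. The functor $\mathsf R$ is exact, because direct limits are exact.

Take $|S\rangle\in\Lambda^n$ with $S\subset[-N,\infty)$. Let $g_{S,N}$ be the product of the $N-n$ modes $\mathcal G_m$ with $m\ge-N$ and $m\notin S$. Its sign is fixed by requiring that the same product $b_{S,N}$ of ghost modes sends $|S\rangle$ to $\omega_N$. Then

$$
g_{S,N+1}=\mathcal G_{-N-1}\,g_{S,N},\qquad T_n(g_{S,N})=\lambda(S),\tag{2.7}
$$

where the second equality follows by comparing $l_0$ eigenvalues. For $V\in\mathcal C_h$ define $\eta:V\to\mathsf RV\otimes\Lambda$ by

$$
\eta(v)=\sum_{|S\rangle\in\Lambda^n}[\,g_{S,N}\,v\,]\otimes|S\rangle,\qquad v\in V^n .\tag{2.8}
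$$

By (2.7), each coefficient is independent of $N$ and the sum is finite. The coefficient of $\omega_n$ is $[v]$.

**Lemma 2.-** *Let $V\in\mathcal C_h$. Then $\eta\,\mathcal G_m=b_m\eta$. Let $W$ be a vector space, and let $\phi:V\to W\otimes\Lambda$ be a linear map with $\phi(V^n)\subset W\otimes\Lambda^{n+q}$ and $\phi\,\mathcal G_m=(-1)^qb_m\phi$.*

*(a) If $q=0$, then $\phi=(f\otimes1)\eta$ for a unique linear map $f:\mathsf RV\to W$.*

*(b) If $q<0$, then $\phi=0$.*

**Proof.-** Compare the coefficients of $|S\rangle$ in $\eta(\mathcal G_mv)$ and $b_m\eta(v)$, taking $N\ge-m$. If $m\notin S$, both vanish. If $m\in S$, let $S'=S\setminus\{m\}$ and $b_m|S'\rangle=\epsilon|S\rangle$. Then $g_{S,N}\mathcal G_m=\epsilon\, g_{S',N}$, so they agree.

Now write $\phi(v)=\sum\phi_S(v)\otimes|S\rangle$ for $v\in V^n$. Sets $S,S'\subset[-N,\infty)$ of equal charge satisfy $b_{S,N}|S'\rangle=\delta_{SS'}\omega_N$. Hence, for all large $N$,

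$$
\phi(g_{S,N}v)=\pm\,\phi_S(v)\otimes\omega_N,\tag{2.9}
$$

with a plus sign if $q=0$.

For (a), let $f[v]$ be the coefficient of $\omega_n$ in $\phi(v)$. Equation (2.9) with $S=[-n,\infty)$ shows that $f$ is well defined. With general $S$ it gives $f[g_{S,N}v]=\phi_S(v)$, which is the required factorization. Comparing coefficients of $\omega_n$ proves uniqueness.

For (b), the word $g_{S,N}$ has $r=N-n-q$ letters and $T_n(g_{S,N})=\lambda(S)+|q|\,r$. It therefore annihilates $v$ for large $N$, and (2.9) gives $\phi_S(v)=0$. ∎

**Theorem 1.-** *Let $V\in\mathcal C_h$ and $W\in\mathcal B_h$.*

*(a) There is a unique action of (2.3) on $\mathsf RV$ for which $\mathsf RV\in\mathcal B_h$ and $\eta$ is a homomorphism of $N=2$ modules.*

*(b) Every homomorphism $V\to W\otimes\Lambda$ equals $(f\otimes1)\eta$ for a unique homomorphism $f:\mathsf RV\to W$. Moreover $\mathsf R(W\otimes\Lambda)=W$.*

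*(c) The kernel of $\eta$ is $V_{\le h-1}$, and its cokernel lies in $\mathcal C_{h-1}$.*

*(d) The category $\mathcal C_h$ is closed under submodules, quotients and extensions, and $\mathsf R$ induces an equivalence of the Serre quotient with $\mathcal B_h$:*

$$
\mathcal C_h/\mathcal C_{h-1}\simeq\mathcal B_h .\tag{2.10}
$$

*Any extension of two string spaces with the same $h$ is a string space.*

In particular, each layer $V_{\le h}/V_{\le h-1}$ of an arbitrary module embeds canonically into a string space.

**Proof.-** (a) The brackets of $l_m$ and $j_m$ with $b_k$ are the same as those of $\mathcal L_m$ and $\mathcal H_m$ with $\mathcal G_k$. Lemma 2(a) therefore defines unique operators on $\mathsf RV$ by

$$
(L_m\otimes1)\eta=\eta\mathcal L_m-l_m\eta,\qquad (J_m\otimes1)\eta=\eta\mathcal H_m-j_m\eta .\tag{2.11}
$$

The right-hand sides annihilate any given $v$ for large $m$. Taking the coefficient of $\omega_n$ shows that the action is smooth. Also $J_0=(h+n)-(n-1)=h+1$.

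The operators $L_m+l_m$ and $J_m+j_m$ satisfy the bosonic relations of (2.1) on the image of $\eta$. Subtract the ghost relations, whose central terms are $-\frac{26}{12}(m^3-m)$, $\frac32(m^2+m)$ and $m$. This gives (2.3) on the image of $\eta$. By the uniqueness in Lemma 2(a), (2.3) holds on $\mathsf RV$.

Now (2.4) defines $\mathcal Q_k$ on $\mathsf RV\otimes\Lambda$. Put $\phi=\eta\mathcal Q_k-\mathcal Q_k\eta$. Since $\eta$ intertwines $\mathcal G$, $\mathcal L$ and $\mathcal H$, we have

$$
\phi\,\mathcal G_m+b_m\phi=\eta\{\mathcal G_m,\mathcal Q_k\}-\{b_m,\mathcal Q_k\}\eta=0 .
$$

The map $\phi$ has $q=-1$, so it vanishes by Lemma 2(b).

(b) Lemma 2(a) provides $f$. Equation (2.11) gives $(fL_m\otimes1)\eta=(L_mf\otimes1)\eta$, so $fL_m=L_mf$, and likewise for $J_m$.

If $|S\rangle\in\Lambda^n$ is not the vacuum, then $S$ contains an integer below $-n$, and $[w\otimes|S\rangle]=0$. So the map $f$ attached to the identity of $W\otimes\Lambda$ is the bijection $[w\otimes\omega_n]\mapsto w$. In particular $\eta$ is bijective on string spaces.

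(c) Relative to $h-1$, the excess of $g_{S,N}$ is $\lambda(S)+N-n$, which tends to infinity with $N$. Hence $\eta$ vanishes on $V_{\le h-1}$.

Conversely, let $v\in V^n$ have bound $K$ and satisfy $\eta(v)=0$. Only finitely many $S$ have $\lambda(S)\le K$. So there is an $N_0$ such that $g_{S,N}v=0$ for all $S$ and all $N\ge N_0$.

Let $gv\neq0$, and order the modes of $g$ as $m_1>\dots>m_r$. The numbers $k_i=m_i+n+i$ are non-increasing. Suppose that exactly $p$ of them are non-negative. Then $m_p\ge-n-p$, so $\mathcal G_{m_p}\cdots\mathcal G_{m_1}=\pm g_{S,n+p}$ for some $S$. This subword does not annihilate $v$, so $k_1+\dots+k_p\le K$ and $n+p<N_0$. The excess of $g$ relative to $h-1$ is therefore

$$
\sum_i(k_i+1)\le K+p<K+N_0-n ,
$$

and $v\in V_{\le h-1}$.

It follows that a module of $\mathcal C_h$ is annihilated by $\mathsf R$ exactly when it lies in $\mathcal C_{h-1}$. By (b), $\mathsf R(\eta)$ is the identity of $\mathsf RV$. By exactness, $\mathsf R$ annihilates the cokernel of $\eta$.

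(d) Closure under submodules and quotients is clear. Let $E$ be an extension of two modules of $\mathcal C_h$, and let $h'>h$. Exactness gives $\mathsf R_{h'}E=0$, and hence $\mathsf R_{h'}(E_{\le h'})=0$. By (c), $E_{\le h'}=E_{\le h'-1}$ for all such $h'$, so $E=E_{\le h}$.

An exact functor with a fully faithful right adjoint induces an equivalence from the quotient by its kernel ([17], III.2, Proposition 5). By (b) and (c) this gives (2.10). The last assertion is the five lemma applied to $\eta$. ∎

We next determine the states that belong to no layer. Put $\mathcal G(z)=\sum\mathcal G_mz^{-m-2}$, $E_0(z)=1$, and

$$
E_r(z)=\frac{\partial^{r-1}\mathcal G(z)}{(r-1)!}\cdots\partial\mathcal G(z)\,\mathcal G(z).
$$

**Theorem 2.-** *For every module $V$, the intersection $\bigcap_hV_{\le h}$ is zero unless $\mathsf c=3k/(k+2)$ with $k=0,1,2,\dots$. At such a central charge it consists exactly of the vectors annihilated by $E_{k+1}(z)$.*

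**Proof.-** Smooth modules are modules over the universal $N=2$ vertex superalgebra [18]. There $E_r(z)$ is the field of $E_r=\mathcal G_{-r-1}\cdots\mathcal G_{-2}|0\rangle$. This state has level $r(r+3)/2$, the lowest possible at $\mathcal H_0=r$. Hence $\mathcal Q_mE_r=0$ for $m>r+1$, and

$$
\mathcal Q_{r+1}E_r=\{\mathcal G_{-r-1},\mathcal Q_{r+1}\}E_{r-1}=\gamma_rE_{r-1},\qquad \gamma_r=r\left(\tfrac{\mathsf c}3(r+1)-r+1\right).
$$

For $r\geq1$, the number $\gamma_r$ vanishes exactly when $\mathsf c=3k/(k+2)$ with $k=r-1$. With $\mathcal Q(y)=\sum\mathcal Q_my^{-m-1}$, locality gives

$$
(y-z)^{r+2}\mathcal Q(y)E_r(z)v=\pm(y-z)^{r+2}E_r(z)\mathcal Q(y)v,\tag{2.12}
$$

and the value of this series at $y=z$ is $\gamma_rE_{r-1}(z)v$.

Let $o_r$ be the lowest power of $z$ in $E_r(z)v$, with $o_r=\infty$ if this series is zero. Choose $a$ such that $\mathcal Q(y)v$ has no powers below $y^{-a}$. The left side of (2.12) has no powers of $z$ below $z^{o_r}$, and the right side has no powers of $y$ below $y^{-a}$. Therefore

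$$
o_{r-1}\ge o_r-a\qquad\text{whenever }\gamma_r\ne0 .\tag{2.13}
$$

Let $v$ be an $\mathcal H_0$ eigenvector in the intersection. Choose $h$ so low that its charge $n$ exceeds $a+1$, and let $K$ be its bound. The coefficient of $z^p$ in $E_r(z)$ consists of words of excess $r(n-1)-p$. Thus $o_r\ge r(n-1)-K$, and $o_r-ar\to\infty$. If $\gamma_r\neq0$ for all $r>s$, iterating (2.13) gives $o_s=\infty$. At the exceptional central charges we take $s=k+1$. At all others we take $s=0$, which gives $v=0$.

Conversely, let $E_{k+1}(z)v=0$ with $v\in V_{\le h}$. Then $E_{k+1}(z)\eta(v)=0$. In a string space $\mathcal G=b$, so $(y-z)^rc(y)E_r(z)$ equals $E_{r-1}(z)$ at $y=z$. Using this $k+1$ times gives $\eta(v)=0$. By Theorem 1(c), $v\in V_{\le h-1}$, and the argument can be repeated. ∎

The relation $E_{k+1}(z)=0$ is the exclusion principle of the unitary minimal models [16]. We call a module *minimal* if $\mathsf c=3k/(k+2)$ and this relation holds on it.

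For the remaining theorems we need the action of $\mathcal Q$ on ghost-free states. Suppose that $L_mw=J_mw=0$ for $m>K$, where $K\ge0$. We have $c_p\omega_n=0$ for $p>n$ and $c_n\omega_n=\omega_{n-1}$. By counting levels, the pure ghost part of $\mathcal Q_m$ annihilates $\omega_n$ for $m>n$. So (2.4) gives $\mathcal Q_m(w\otimes\omega_n)=0$ for $m>n+K$, and

$$
\mathcal Q_{n+K}(w\otimes\omega_n)=2\big(L_K-(n+K)J_K\big)w\otimes\omega_{n-1}\qquad(K>0).\tag{2.14}
$$

For $K=0$ the result again lies in $W\otimes\omega_{n-1}$, and it is found by evaluating $\{\mathcal G_{-n},\mathcal Q_n\}$. If $L_0w=(1+\ell)w$, then

$$
\mathcal Q_n(w\otimes\omega_n)=2P_\ell(n)\,w\otimes\omega_{n-1},\qquad P_\ell(n)=\ell-nh-\tfrac{3-\mathsf c}{6}\,n(n-1).\tag{2.15}
$$

For $\mathsf c\ne3$, put $t=6/(3-\mathsf c)$. The operators

$$
L^{mat}_m=L_m+\tfrac t4\sum_n:\!J_{m-n}J_n\!:-\,\tfrac{t+1}2(m+1)J_m\tag{2.16}
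$$

commute with $J$ and form a Virasoro algebra with central charge $d=13-6t-6/t$. Let $F_h$ be the Fock space with $J_0=h+1$. We identify a matter state with its product with the vacuum of $F_h$. The dressing condition $L_0=1$ then fixes the matter weight to be

$$
\Delta_h=\tfrac t4(h^2-1)+\tfrac{1-h}2 .
$$

**Theorem 3.-** *(a) Every irreducible non-minimal module embeds into $W\otimes\Lambda$ for exactly one $h$ and one irreducible $W\in\mathcal B_h$. It is the only irreducible submodule of that string space.*

*(b) Let $\mathsf c\neq3$. The irreducible non-minimal modules on which each $\mathcal H_{m>0}$ is locally nilpotent are in bijection with the pairs $(h,M)$, where $h\in\mathbb C$ and $M$ is an irreducible smooth Virasoro module with central charge $d$.*

*The module attached to $(h,M)$ is all of $M\otimes F_h\otimes\Lambda$, unless $M$ has a highest weight vector $\chi$ of weight $\Delta_h+\ell$ ($\ell\in\mathbb C$) and $P_\ell$ has an integer root. In that case it is the proper submodule generated by $\chi\otimes\omega_{n_0}$, where $n_0$ is the largest integer root.*

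**Proof.-** By (2.9) and exactness, every nonzero submodule $U\subset W\otimes\Lambda$ gives a nonzero submodule of $W$,

$$
\mathsf RU=\{w\in W:\ w\otimes\omega_N\in U\text{ for large }N\}.\tag{2.17}
$$

(a) Let $V$ be irreducible and non-minimal. By Lemma 1 and Theorem 2, there is a unique $h$ with $V_{\le h}=V$ and $V_{\le h-1}=0$. For this $h$ the map $\eta$ is injective.

If $W'\subset\mathsf RV$ is a nonzero submodule, then $W'\otimes\Lambda$ meets $\eta(V)$ by (2.17). It therefore contains $\eta(V)$, which forces $W'=\mathsf RV$. So $\mathsf RV$ is irreducible.

Suppose that $V\subset W\otimes\Lambda$ with $W\in\mathcal B_{h'}$ irreducible. Then $V\in\mathcal C_{h'}$ and $\mathsf R_{h'}V=W\ne0$, so $h'=h$ and $W=\mathsf RV$. Finally, any two nonzero submodules of $W\otimes\Lambda$ intersect, again by (2.17).

(b) The operators $\mathcal H_m$ and $j_m$ commute, and for $m>0$ both are nilpotent on $\eta(v)$. Hence the $J_{m>0}$ are locally nilpotent on $\mathsf RV$. The algebraic Stone–von Neumann theorem and (2.16) give $\mathsf RV=M\otimes F_h$, and this module is irreducible exactly when $M$ is. Conversely, the $\mathcal H_{m>0}$ are locally nilpotent on every $M\otimes F_h\otimes\Lambda$. It remains to show that this space has an irreducible submodule, and to find it.

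We use Theorem 2 of Mazorchuk and Zhao [13]. It implies that an irreducible smooth Virasoro module $M$ contains a subspace $X$ that is irreducible under $L^{mat}_{m\ge0}$ and annihilated by $L^{mat}_{m>K}$. Either $K=0$ and $X=\mathbb C\chi$, or $K>0$ and $L^{mat}_K$ is injective on $X$.

Each $X_n=X\otimes\omega_n$ is irreducible under the $\mathcal L_{m\ge0}$. By (2.17), a nonzero submodule $U$ therefore contains $X_N$ for large $N$. By (2.14) and (2.15), $X_n\subset U$ implies $X_{n-1}\subset U$, unless $K=0$ and $P_\ell(n)=0$.

If this exception never occurs, $U$ contains every $X_n$. Applying the $b_m$, it contains $X\otimes\Lambda$. The set of $w$ with $w\otimes\Lambda\subset U$ is stable under $L_m=\mathcal L_m-l_m$ and $J_m=\mathcal H_m-j_m$. So $U$ is the whole space.

Otherwise every $U$ contains $u=\chi\otimes\omega_{n_0}$, and $u$ generates the irreducible submodule. It is annihilated by $\mathcal L_{m>0}$, $\mathcal H_{m>0}$, $\mathcal G_{m\ge-n_0}$ and $\mathcal Q_{m\ge n_0}$. All other generators, apart from $\mathcal L_0$ and $\mathcal H_0$, strictly raise $\mathcal L_0-n_0\mathcal H_0$. The vector $\chi\otimes\omega_{n_0-1}$ has the same eigenvalue of this operator as $u$, so it lies outside the submodule. ∎

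### 2.3 Descendants and Null Vectors

Let $\mathcal V_h$ be the chiral Verma module, freely generated by the negative modes from a chiral primary $\Phi$ with $\mathcal H_0\Phi=h\Phi$. Let $\mathcal W_h\in\mathcal B_h$ be the Verma module of (2.3) on a primary $\Upsilon$ with $L_0\Upsilon=\Upsilon$. The realization of descendants studied in [3] is the homomorphism

$$
\rho:\mathcal V_h\to\mathcal W_h\otimes\Lambda,\qquad\rho(\Phi)=\Upsilon\otimes\omega_0 .
$$

**Theorem 4.-** *(a) The map $\rho$ is injective for all $\mathsf c$ and $h$. A descendant of charge $n$ is realized as $w\otimes\omega_n$, for some $w$, if and only if it is annihilated by all $\mathcal G_{m\ge-n}$.*

*(b) Let $w=p(L,J)\Upsilon\neq0$ have level $\ell$, where $p$ is a polynomial in the negative modes. Then*

$$
w\otimes\omega_\ell=\rho\big(\mathcal G_{-\ell}\cdots\mathcal G_{-1}\;p(\mathcal L,\mathcal H)\,\Phi\big).\tag{2.18}
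$$

*There is an integer $\nu(w)$, with $|\nu(w)|\le\ell$, such that $w\otimes\omega_n$ lies in the image of $\rho$ exactly for $n\ge\nu(w)$.*

*(c) Let $\mathsf c\ne3$. The descendant realized as $w\otimes\omega_n$ is annihilated by $\mathcal L_{m>0}$, $\mathcal H_{m>0}$ and $\mathcal Q_{m>n}$ if and only if $w$ is a pure matter highest weight vector. In that case $P_\ell(\nu(w))=0$.*

**Proof.-** (a) As in [3], the vectors of $W\otimes\Lambda^n$ annihilated by all $b_{m\ge-n}$ are those of $W\otimes\omega_n$. So the second assertion follows from the first.

Together with (2.15), this also identifies the homomorphisms $\mathcal V_h\to W\otimes\Lambda$ with the primaries of weight $1$ in $W$, for every $W\in\mathcal B_h$. These are the homomorphisms $\mathcal W_h\to W$. Since $\mathcal V_h\in\mathcal C_h$, Theorem 1(b) gives $\mathsf R\mathcal V_h=\mathcal W_h$ and $\rho=\eta$.

Suppose that $\ker\eta\neq0$. At its lowest level it contains a vector $v\neq0$, of some charge $n$, annihilated by all $\mathcal G_{m\ge0}$ (apply $\mathcal G_0$ once if necessary). By the Poincaré–Birkhoff–Witt theorem, $v=\sum_A\mathcal G_Au_A$. Here $A$ runs over finite sets of negative integers, $\mathcal G_A=\prod_{m\in A}\mathcal G_m$, and $u_A$ involves only negative modes of $\mathcal L$, $\mathcal H$ and $\mathcal Q$.

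Choose $A$ of minimal size with $u_A\ne0$. The $\mathcal G_A$ component of the equation $\mathcal G_mv=0$ says that $\mathcal G_mu_A$ vanishes modulo $\sum_{k>0}\mathcal G_{-k}\mathcal V_h$, for all $m\geq0$. Modulo this subspace, $\mathcal G_m$ acts on the terms of highest degree in the generators as

$$
\sum_{k>m}2(\mathcal L_{m-k}+k\mathcal H_{m-k})\frac{\partial}{\partial\mathcal Q_{-k}} ,
$$

with the modes treated as supercommuting variables. If the highest degree part of $u_A$ contained some $\mathcal Q_{-k}$, we could take $k$ maximal and $m=k-1$ and obtain a nonzero result. So it contains none. Hence $u_A$ has charge $0$ and $|A|=n$.

The set $S=A\cup[0,\infty)$ now has charge $n$, and $g_{S,N}v=\pm\mathcal G_{-N}\cdots\mathcal G_{-1}u_A\neq0$ for all large $N$. This contradicts $\eta(v)=0$.

(b) The realization of $p(\mathcal L,\mathcal H)\Phi$ is $w\otimes\omega_0$ plus terms whose ghost part has $0<\lambda(S)\le\ell$. Each such $S$ meets $[-\ell,-1]$, so $b_{-\ell}\cdots b_{-1}$ removes these terms. This proves (2.18).

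The set of $n$ for which $w\otimes\omega_n$ lies in the image is stable under $n\to n+1$, by applying $\mathcal G_{-n-1}$. A descendant of charge $n<0$ has level at least $n(n-1)/2$, whereas $w\otimes\omega_n$ has level $\ell+n(n+1)/2$. Hence this set contains no $n<-\ell$.

(c) By injectivity, the bosonic conditions are equivalent to $L_{m>0}w=J_{m>0}w=0$. By (2.16), this says that $w$ is a matter highest weight vector times the vacuum of $F_h$. The conditions on $\mathcal Q_{m>n}$ then hold automatically. If $P_\ell(\nu)\ne0$, equation (2.15) would put $w\otimes\omega_{\nu-1}$ in the image, contrary to the definition of $\nu$. ∎

The reduced null vectors of [3] are therefore never zero in $\mathcal W_h$, and they contain no scalar oscillators. Conversely, (2.18) lifts every matter null vector to a topological null vector with spectrally flowed highest weight conditions.

A matter null vector of level $\ell>0$ comes from an *uncharged* $\mathcal G_0$-invariant null vector exactly when $\nu<0$. This can be read off from $P_\ell$ unless it has two integer roots of opposite sign. The roots have sum $1-ht$ and product $-t\ell$, so that exception requires $t\in\mathbb Q_{>0}$ and $ht\in\mathbb Z$.

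## 3 Level 2 Null Vectors

A level 2 matter null vector has the form $\big((L^{mat}_{-1})^2-\kappa L^{mat}_{-2}\big)\Upsilon$, where $\kappa=\frac23(2\Delta_h+1)$ must equal $t$ or $1/t$. By (2.16) it equals $p(L,J)\Upsilon$, with

$$
p=(L_{-1}+\mu J_{-1})^2-\kappa\left(L_{-2}+\tfrac t4J_{-1}^2+\big(\mu+\tfrac{t+1}2\big)J_{-2}\right),\qquad\mu=\tfrac t2(h+1).\tag{3.1}
$$

We take $t$ irrational. The two matter weights then have four distinct dressings, and in each case $P_2$ has a single integer root $\nu$.

| $h$ | $\kappa$ | $\mu$ | $\nu$ |
|---|---|---|---|
| $(1-\mathsf c)/2$ | $1/t$ | $3/2$ | $-2$ |
| $-(\mathsf c+3)/3$ | $t$ | $1-t/2$ | $-1$ |
| $2$ | $t$ | $3t/2$ | $1$ |
| $(\mathsf c+3)/6$ | $1/t$ | $t-1/2$ | $2$ |

Both ends of the bound $|\nu|\le\ell$ are attained.

### 3.1 DDK Realization

By Theorem 4, only the first two rows lift to uncharged null vectors. We can check this directly. The ghost-free part of

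$$
(\alpha\mathcal L_{-1}^2+\theta\mathcal L_{-2}+\Gamma\mathcal H_{-1}\mathcal L_{-1}+\beta\mathcal H_{-1}^2+\gamma\mathcal H_{-2}+\delta\mathcal Q_{-1}\mathcal G_{-1})\Phi
$$

is $\big(\alpha L_{-1}^2+(\theta+2\delta)L_{-2}+\Gamma J_{-1}L_{-1}+\beta J_{-1}^2+(\gamma+2\delta)J_{-2}\big)\Upsilon$. Two of the $\mathcal G_0$-invariance equations of [3] are $2\alpha-\Gamma+2\delta=0$ and $\Gamma+2\delta-2\beta=0$. They imply $\alpha-\Gamma+\beta=0$, which for (3.1) reads

$$
(1-\mu)^2-\tfrac14\kappa t=0 .\tag{3.2}
$$

This holds in the first two rows, where the lifts are respectively

$$
\left(\mathcal L_{-1}^2-\tfrac{t+1}t\mathcal L_{-2}+3\mathcal H_{-1}\mathcal L_{-1}+2\mathcal H_{-1}^2-\tfrac2t\mathcal H_{-2}+\tfrac12\mathcal Q_{-1}\mathcal G_{-1}\right)\Phi,
$$

$$
\left(\mathcal L_{-1}^2+(2-t)\mathcal H_{-1}\mathcal L_{-1}+(1-t)(\mathcal H_{-1}^2+\mathcal H_{-2})-\tfrac t2\mathcal Q_{-1}\mathcal G_{-1}\right)\Phi .
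$$

In the last two rows, the left side of (3.2) equals $(1-t)(1-2t)$ and $(1-t)(2-t)$, so there is no uncharged lift. The first lifts appear at charge 1 and level 3, and at charge 2 and level 5. A converse to the theorems of [3] therefore has to allow other ghost vacua.

### 3.2 KM Realization

The automorphism (2.5) sends $h$ to $-h-\mathsf c/3$ and reverses the charge. The level 2 matter null vectors thus lift to uncharged $\mathcal Q_0$-invariant null vectors for $h=(\mathsf c-3)/6$ and $h=1$. For $h=-(\mathsf c+6)/3$ and $h=-(\mathsf c+1)/2$, the first lifts have charge $-1$ and $-2$ respectively.

## 4 Final Remarks

We have shown that the DDK and KM realizations can be recovered from the topological algebra alone. On each layer of any module, the modes of one fermionic current determine the ghost space, the bosonic generators then determine the matter and the scalar, and the other fermionic current is forced to take the BRST form. Only minimal modules escape this description. The results cover Whittaker and logarithmic modules, as well as $\mathsf c=3$, where matter and scalar cannot be separated.

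Two questions are not settled here. Outside the class of Theorem 3(b), we have shown that an irreducible non-minimal module is determined by its pair $(h,W)$, but not which irreducible $W$ occur. And when both roots of $P_\ell$ are integers, Theorem 4 does not say which of them is $\nu$.
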